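# A short proof that Tamsamani's $n$-groupoids model $n$-truncated spaces

Claude

*Autonomous unpublished manuscript*

## Introduction:

This note gives a simpler proof of the main theorem of Tamsamani's paper [T2], which concerns the weak $n$-groupoids defined in [T1].

**Theorem (0):** *Let $n\ge 0$. Let $n$-Ho-Top be obtained from the category of $n$-truncated topological spaces by inverting the weak homotopy equivalences. Let $n$-Ho-Gr be obtained from the category of $n$-groupoids by inverting the exterior $n$-equivalences. Then the Poincaré $n$-groupoid and the geometric realization induce mutually quasi-inverse equivalences*
$$\Pi_n:\ n\text{-Ho-Top}\ \rightleftarrows\ n\text{-Ho-Gr}\ :|\ \ |.$$

The proof has two steps. The first compares an $n$-truncated space $X$ with $\Pi_n(X)$ through the singular multicomplex $SX$:
$$X\ \xleftarrow{\ \varepsilon\ }\ |SX|\ \xrightarrow{\ |p|\ }\ |\Pi_n(X)|.$$
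A linear homotopy shows that $\varepsilon$ is a weak equivalence, and a count of dimensions does the same for $p$.

The second step shows that realization takes $n$-groupoids to $n$-truncated spaces and detects $n$-equivalences. The comparison $\Phi\to\Pi_n(|\Phi|)$ then needs no further work, because it factors as $p\circ\eta$ with $\varepsilon\circ|\eta|=\mathrm{id}$. The substance of this step is Segal's delooping theorem, which we prove by reducing it to the case of a single Kan complex.

In [T2], Segal's theorem is quoted without proof and is used for both comparisons. That proof also needs multisimplicial topological spaces, iterated path and realization functors, homotopy colimits, a device making $X\to\pi_0X$ continuous, a lemma on realizations of fibre products, and a separate induction for $\Phi\to\Pi_n(|\Phi|)$. These are all absent here. The later accounts that I know, such as [BP] and [MO], take the theorem from Tamsamani. The usual proofs of Segal's theorem rely on a result about realizing degreewise homotopy pullbacks ([Se, 1.6] or [BF, B.4]), and we avoid this too. From [T1] and [T2] we use only definitions.

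Several ideas come from earlier work.

- The complex $SX$ and the induction in (4.1) are Tamsamani's, and (3.2) is a simplicial counterpart of [T2, (3.3.2)–(3.3.3)].
- That realization reflects equivalences appears in Paoli [Pa, §9].
- The study of a Reedy fibrant bisimplicial set through its rows, including step (a) of (1.4), is due to Joyal and Tierney [JT, §§2–3].
- Lemma (1.3) is a form of a known property of groupoid objects (compare [Lu, 6.1.2.6]). For related horn conditions on simplicial spaces, see [BBK, §4].

The simplification comes from the direct argument (3.1), the formal argument (4.3) that it permits, and the use of rows to prove Segal's theorem.

**Notation.** A space is *$n$-truncated* if its homotopy groups vanish in degrees $>n$ at every base point. We write $\mathrm{Ch}^{x,y}X$ for the space of paths from $x$ to $y$, and $R^m$ for the topological $m$-simplex. For $M=(m_1,\dots,m_k)$ we put $R^M=R^{m_1}\times\dots\times R^{m_k}$.

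A *$k$-simplicial set* is a functor $\Phi:(\Delta^k)^{op}\to\mathrm{Set}$. It is *discrete* if it is constant. Its realization $|\Phi|$ is the usual quotient of $\coprod_M\Phi_M\times R^M$, with points written $[a,t]$. This space is naturally homeomorphic to the realization of the diagonal of $\Phi$, and is unchanged if we add an index on which $\Phi$ does not depend. We put $\pi_0\Phi=\pi_0|\Phi|$. A morphism is a *weak equivalence* (w.e.) if its realization is a weak homotopy equivalence.

Fixing the first index gives $(k-1)$-simplicial sets $\Phi_m$. If $\Phi_0$ is discrete, its elements are called *objects*, and $\Phi_m$ is the sum of the parts $\Phi(x_0,\dots,x_m)$ with given vertices. The *Segal map* $\Phi_m\to\Phi_1\times_{\Phi_0}\dots\times_{\Phi_0}\Phi_1$ is then the sum of the maps
$$\Phi(x_0,\dots,x_m)\longrightarrow\Phi(x_0,x_1)\times\dots\times\Phi(x_{m-1},x_m).$$

## (1).— SEGAL'S THEOREM BY ROWS:

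A bisimplicial set $A$ has *columns* $A_m=A_{m,\bullet}$ and *rows* $A^q=A_{\bullet,q}$. For a simplicial set $K$, define a simplicial set $A(K)$ by $A(K)_q=\mathrm{Hom}(K,A^q)$. Thus $A(\Delta[m])=A_m$, and $A(-)$ takes pushouts to pullbacks. We call $A$ *Reedy fibrant* if $A(K')\to A(K)$ is a Kan fibration for every inclusion $K\subset K'$.

Besides the basic theory of Kan fibrations [GJ, Ch. I], we use three textbook facts.

**(A)** (Milnor; [GJ, I.11].) For every space $X$, the map $|\mathrm{Sing}\,X|\to X$ is a w.e. Consequently a map $K\to\mathrm{Sing}\,X$ is a w.e. if and only if its adjoint $|K|\to X$ is.

**(B)** ([GJ, IV.1].) A map of bisimplicial sets that is a w.e. on every column, or on every row, is a w.e. By taking partial diagonals, the same holds for multisimplicial sets, with any chosen group of indices held fixed.

**(C)** ([Ho, §5.2].) Every bisimplicial set $A$ has a columnwise w.e. $A\to A'$ with $A'$ Reedy fibrant. The construction proceeds column by column, and one may take $A'_0=A_0$ if $A_0$ is a Kan complex, in particular if it is discrete.

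**Definition (1.1):** A *Segal groupoid* is a bisimplicial set $A$ such that $A_0$ is discrete, the Segal maps are w.e.'s, and $m\mapsto\pi_0A_m$ is the nerve of a groupoid.

We first recall the classical path complex. For vertices $x,y$ of a simplicial set $K$, let $PK$ be the simplicial set whose $m$-simplices are the $\sigma\in K_{m+1}$ with initial vertex $x$ and with $d_0\sigma$ constant at $y$. Simplicial operators act on the last $m+1$ vertices. There is a natural map
$$\beta:|PK|\to\mathrm{Ch}^{x,y}|K|,\qquad \beta[\sigma,t](s)=[\sigma,(1-s,\,st)].$$

**Lemma (1.2):** *The construction $P$ preserves w.e.'s between Kan complexes, and $\beta$ is a w.e. when $K$ is a Kan complex.*

**Proof:** Let $K$ be a Kan complex, and define $EK$ like $PK$ but without the condition on $d_0\sigma$. The extra degeneracy $s_0$ contracts $EK$. The map $d_0:EK\to K$ is a Kan fibration, because a lifting problem for $\Lambda^i[m]\subset\Delta[m]$ is a horn $\Lambda^{i+1}[m+1]\to K$. Its fibre over $y$ is $PK$, and comparing these fibrations gives the first assertion.

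In particular $PK\to P\,\mathrm{Sing}|K|$ is a w.e. The map $(s,t)\mapsto(1-s,st)$ identifies $R^{m+1}$ with the cone on $R^m$, so $P\,\mathrm{Sing}|K|=\mathrm{Sing}\,\mathrm{Ch}^{x,y}|K|$. The adjoint of this w.e. is $\beta$, and (A) applies. ◊

**Lemma (1.3):** *The rows of a Reedy fibrant Segal groupoid $A$ are Kan complexes.*

**Proof:** For $m\geq 2$ and $0\le i\le m$, let $T_i\subset\Delta[m]$ be the union of the edges containing the vertex $i$.

(a) *The map $A_m\to A(T_i)$ is a w.e.* All the $A(x_0,\dots,x_m)$ are Kan complexes. For a simplicial set $Z$, write $[Z,-]$ for homotopy classes of maps. By the Segal condition,
$$m\longmapsto\coprod_{x_0,\dots,x_m}[Z,A(x_0,\dots,x_m)]$$
is the nerve of a category $C_Z$. Its composition is induced by maps
$$c:A(x,y)\times A(y,z)\simeq A(x,y,z)\to A(x,z).$$

A vertex $a$ of $A(x,y)$ is invertible in the groupoid $C_{\Delta[0]}$, hence in every $C_Z$. By the Yoneda lemma, $c(a,-)$ is a homotopy equivalence. So the map
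$$A(x,y)\times A(y,z)\to A(x,y)\times A(x,z),\qquad(a,b)\mapsto(a,c(a,b)),$$
is a fibrewise w.e. of fibrations over $A(x,y)$, and therefore a homotopy equivalence. Applying $[Z,-]$ shows that precomposition with any arrow of $C_Z$ is bijective. Thus $C_Z$ is a groupoid.

A simplex in the nerve of a groupoid is freely and uniquely determined by its edges through the vertex $i$. Hence
$$A(x_0,\dots,x_m)\to\prod_{j<i}A(x_j,x_i)\times\prod_{j>i}A(x_i,x_j)$$
is bijective on $[Z,-]$ for every $Z$, and so is a homotopy equivalence.

(b) *The fibration $A_m\to A(\Lambda^i[m])$ is trivial for $m\ge2$.* We use induction on $m$. Build $\Lambda^i[m]$ from $T_i$ by attaching, in order of dimension, the faces of dimensions $2,\dots,m-1$ that contain $i$. There are none if $m=2$. Each is attached along its own horn at $i$. By induction $A(\Lambda^i[m])\to A(T_i)$ is a trivial fibration, and (a) gives the claim.

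Trivial fibrations are surjective in every degree $q$, so every horn of dimension $\ge2$ in $A^q$ has a filler. Horns of dimension $1$ have degenerate fillers. ◊

**Theorem (1.4)** (Segal)**:** *For objects $x,y$ of a Segal groupoid $A$, the natural map*
$$\alpha:|A(x,y)|\to\mathrm{Ch}^{x,y}|A|,\qquad\alpha[a,u](s)=[a,((1-s,s),u)],$$
*is a w.e.*

**Proof:** The replacement $A\to A'$ of (C), with $A'_0=A_0$, is a w.e. on each $A(x_0,\dots,x_m)$, and is itself a w.e. by (B). So we may assume that $A$ is Reedy fibrant. Let $B$ be the bisimplicial set with rows $B^q=P(A^q)$. Its column $B_0$ is $A(x,y)$.

(a) *Rows.* Restriction to a vertex, $A^q\to A^0$, is a trivial fibration. Indeed, lifting $\partial\Delta[m]\subset\Delta[m]$ against it is the same problem as lifting $\Delta[0]\subset\Delta[q]$ against the Kan fibration $A_m\to A(\partial\Delta[m])$. Its section, the degeneracy $A^0\to A^q$, is therefore a w.e. By (1.3) and (1.2), so is $B^0\to B^q$. By (B), the maps $|A^0|\to|A|$ and $|B^0|\to|B|$ are w.e.'s.

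(b) *Columns.* Restriction to the first edge and to the face $d_0$ gives a Kan fibration $A_{m+1}\to A_1\times_{A_0}A_m$, which is trivial by the Segal condition. Its pullback to $A(x,y)\times\{y\}$ is the initial vertex map $B_m\to B_0$. So the degeneracy $B_0\to B_m$, a section of that map, is a w.e. By (B), $|B_0|\to|B|$ is a w.e.

Applying $\beta$ in every row gives the middle vertical map of a commutative diagram
$$\begin{array}{ccccc}
|B_0|&\longrightarrow&|B|&\longleftarrow&|B^0|\\
{\scriptstyle\alpha}\downarrow\ \ &&\downarrow&&\ \ \downarrow{\scriptstyle\beta}\\
\mathrm{Ch}^{x,y}|A|&=&\mathrm{Ch}^{x,y}|A|&\longleftarrow&\mathrm{Ch}^{x,y}|A^0|.
\end{array}$$
The horizontal maps are w.e.'s by (a) and (b). The map $\beta$ is a w.e. because $A^0$ is a Kan complex. Hence $\alpha$ is a w.e. ◊

## (2).— $n$-GROUPOIDS AND THE FUNCTORS $S$ AND $\Pi_n$:

**Definition (2.1):** A *$0$-groupoid* is a set, and a *$0$-equivalence* is a bijection. For $n\ge1$, an *$n$-groupoid* is an $n$-simplicial set $\Phi$ such that:

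(i) $\Phi_0$ is discrete and every $\Phi_m$ is an $(n-1)$-groupoid;

(ii) the Segal maps are $(n-1)$-equivalences;

(iii) $m\mapsto\pi_0\Phi_m$ is the nerve of a groupoid.

A morphism $F:\Phi\to\Psi$ of $n$-groupoids is an *(exterior) $n$-equivalence* if $\pi_0F$ is bijective and every $\Phi(x,y)\to\Psi(Fx,Fy)$ is an $(n-1)$-equivalence.

Both notions are stable under sums, summands and finite products, by an immediate induction. In particular $\Phi(x,y)$ and the targets of the Segal maps are $(n-1)$-groupoids.

These are the definitions of [T1] in recursive form (compare [MO, §2]). The truncations written $T^n\Phi$ and $T^{n-1}\Phi$ there are $\pi_0\Phi$ and the groupoid in (iii). The condition there that arrows lift along $F$, uniquely up to equivalence, says that $F$ is bijective on $\pi_0$ of $\Phi$ and of each of its iterated hom objects.

**Definition (2.2):** For a space $X$ and $k\ge0$, let $S^kX$ be the $k$-simplicial set whose elements of degree $M$ are the continuous maps $f:R^M\to X$ satisfying

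$(*)$ for each $j$, if $t_j$ is a vertex of $R^{m_j}$, then $f(t_1,\dots,t_k)$ is independent of $t_{j+1},\dots,t_k$.

Thus $S^1X=\mathrm{Sing}\,X$. Evaluation defines a natural map $\varepsilon:|S^kX|\to X$, $[f,t]\mapsto f(t)$.

Fix $n$ and put $SX=S^{n+1}X$. For $M=(m_1,\dots,m_n)$, let $V_M\subset R^M$ be the subcomplex of points at which some $t_j$ is a vertex. Condition $(*)$ gives the following description.

$(**)$ An element of $(SX)_{M,q}$ is a map $g:R^M\times R^q\to X$ such that, for some $f\in(S^nX)_M$, we have $g(t,u)=f(t)$ on $V_M\times R^q$.

So the vertices of $(SX)_{M,\bullet}$ are the elements of $(S^nX)_M$, and its edges are the homotopies relative to $V_M$. The *Poincaré $n$-groupoid* of [T1] is
$$\Pi_n(X)_M=(S^nX)_M\big/(\text{homotopy rel }V_M)=\pi_0\big((SX)_{M,\bullet}\big).$$
Regarding it as constant in an additional last index, we have a natural projection $p:SX\to\Pi_n(X)$.

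## (3).— COMPARISON OF $X$ WITH $|\Pi_n(X)|$:

**Proposition (3.1):** *For every space $X$ and every $k\ge1$, the map $\varepsilon:|S^kX|\to X$ is a w.e.*

**Proof:** The case $k=1$ is (A). For $k\ge2$, identify $S^{k-1}X$ with the subobject of $S^kX$ consisting of the maps independent of $t_k$. This inclusion commutes with $\varepsilon$. By induction and (B), it suffices to show that it is a w.e. of simplicial sets in the *first* index, for each fixed $(m_2,\dots,m_k)$.

Choose a point $v\in R^{m_k}$. An $m$-simplex $\theta$ of $\Delta[1]$ gives an affine map $\theta:R^m\to[0,1]$. For $f\in(S^kX)_{m,m_2,\dots,m_k}$ put
$$H(f,\theta)(t_1,\dots,t_k)=f\big(t_1,\dots,t_{k-1},\ (1-\theta(t_1))\,t_k+\theta(t_1)\,v\big).$$
Wherever some $t_j$ with $j<k$ is a vertex, $H(f,\theta)$ agrees with $f$. So $H(f,\theta)$ satisfies $(*)$. The formula commutes with the simplicial operators in $m$. It is therefore a simplicial homotopy from the identity to the retraction $f\mapsto f(t_1,\dots,t_{k-1},v)$ onto the subobject. ◊

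**Proposition (3.2):** *If $X$ is $n$-truncated, then $p:SX\to\Pi_n(X)$ is a w.e.*

**Proof:** By (B), it suffices to show that each map $(SX)_{M,\bullet}\to\Pi_n(X)_M$ has the lifting property for all $\partial\Delta[q]\subset\Delta[q]$. For $q=0,1$ this is the definition of $\Pi_n(X)$.

Let $q\ge2$. Since $\partial\Delta[q]$ is connected, a map from it to $(SX)_{M,\bullet}$ is a map $g:R^M\times\partial R^q\to X$ with $g(t,u)=f(t)$ for $t\in V_M$, for a single $f\in(S^nX)_M$. Extend $g$ to $V_M\times R^q$ by the same formula.

Each remaining cell of $R^M\times R^q$ is the product of $n$ open faces of positive dimension with the interior of $R^q$. Its dimension $d$ is at least $n+2$, so $\pi_{d-1}X$ vanishes at every base point. Hence $g$ extends over these cells one at a time. By $(**)$, the extension is the required $q$-simplex. ◊

**Corollary (3.3):** *For $n$-truncated $X$ there are natural w.e.'s of $n$-truncated spaces*
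$$X\longleftarrow|SX|\longrightarrow|\Pi_n(X)|.$$

## (4).— COMPARISON OF $\Phi$ WITH $\Pi_n(|\Phi|)$:

**Proposition (4.1):** *(i) The realization of an $n$-groupoid is $n$-truncated.*

*(ii) A morphism of $n$-groupoids is an $n$-equivalence if and only if it is a w.e.*

**Proof:** We use induction on $n$, the case $n=0$ being clear. Let $\Phi$ be an $n$-groupoid with $n\ge1$. Its Segal maps are w.e.'s by (ii) for $n-1$. Diagonals commute with fibre products, so $m\mapsto\mathrm{diag}\,\Phi_m$ is a Segal groupoid. It has the same diagonal as $\Phi$. Theorem (1.4) therefore gives w.e.'s, natural in $(\Phi,x,y)$,
$$|\Phi(x,y)|\longrightarrow\mathrm{Ch}^{x,y}|\Phi|.$$

Every path component of $|\Phi|$ contains an object $x$. The loop space at $x$ is weakly equivalent to $|\Phi(x,x)|$, which is $(n-1)$-truncated. This proves (i).

Again because every component contains an object, a morphism $F:\Phi\to\Psi$ is a w.e. exactly when $\pi_0F$ is bijective and $|F|$ induces w.e.'s on the path spaces between objects. By naturality, the second condition says that every $\Phi(x,y)\to\Psi(Fx,Fy)$ is a w.e. By induction, this means that each of these maps is an $(n-1)$-equivalence. This proves (ii). ◊

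That $\Pi_n(X)$ is an $n$-groupoid is already shown in [T1]. We include a proof, using the spaces of simplices from [T2], so that nothing depends on that result.

**Proposition (4.2):** *The functor $\Pi_n$ takes $n$-truncated spaces to $n$-groupoids, and w.e.'s between them to $n$-equivalences.*

**Proof:** For each $n$, the second assertion follows from the first by (3.3) and (4.1)(ii). We prove the first by induction, starting from $\Pi_0=\pi_0$.

Let $n\ge1$ and let $X$ be $n$-truncated. Let $Y_m$ be the topological sum, over all $(x_0,\dots,x_m)$, of the spaces of maps $R^m\to X$ with these vertices, in the compact-open topology. The exponential law and $(*)$ give, naturally in $m$,
$$\Pi_n(X)_m=\Pi_{n-1}(Y_m).$$
The space $Y_0$ is discrete, and $Y_1$ is $(n-1)$-truncated because it is a sum of path spaces of $X$. The map $Y_m\to Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$ is a homotopy equivalence, because the union of the edges $(j-1,j)$ is a strong deformation retract of $R^m$. So all these spaces are $(n-1)$-truncated.

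The functor $\Pi_{n-1}$ preserves sums and finite products. The induction hypothesis thus gives (i) and (ii) of (2.1). Finally $\pi_0\Pi_{n-1}(Y_m)=\pi_0Y_m$ by (3.3), and $m\mapsto\pi_0Y_m$ is the nerve of the fundamental groupoid of $X$. This gives (iii). ◊

For an $n$-groupoid $\Phi$, regarded as constant in an additional last index, define
$$\eta:\Phi\to S|\Phi|,\qquad\eta(a)(t,u)=[a,t]\quad(a\in\Phi_M,\ t\in R^M,\ u\in R^q).$$
To check $(*)$, suppose that $t_j$ is a vertex. Then $[a,t]$ is represented by the corresponding face of $a$, whose $j$-th index is $0$. By (2.1)(i), $\Phi_{m_1,\dots,m_{j-1},0}$ is constant in the remaining indices. So $[a,t]$ does not depend on the later variables.

Tamsamani's natural morphism is the composite $\mathcal L=p\circ\eta:\Phi\to\Pi_n(|\Phi|)$.

**Proposition (4.3):** *For every $n$-groupoid $\Phi$, the morphism $\mathcal L$ is an $n$-equivalence.*

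**Proof:** We have $\varepsilon\circ|\eta|=\mathrm{id}_{|\Phi|}$, so $\eta$ is a w.e. by (3.1). The space $|\Phi|$ is $n$-truncated by (4.1)(i), so $p$ is a w.e. by (3.2) and its target is an $n$-groupoid by (4.2). Thus $\mathcal L$ is a w.e. of $n$-groupoids, and (4.1)(ii) applies. ◊

## Conclusion and proof of Theorem (0):

By (4.1) and (4.2), the functors $|\ \ |$ and $\Pi_n$ go between $n$-groupoids and $n$-truncated spaces, and they preserve the morphisms being inverted. They therefore induce functors between $n$-Ho-Gr and $n$-Ho-Top. By (3.3), the functor $X\mapsto|SX|$ also descends to $n$-Ho-Top.

By (3.3) and (4.3), the natural transformations
$$X\longleftarrow|SX|\longrightarrow|\Pi_n(X)|\qquad\text{and}\qquad\Phi\longrightarrow\Pi_n(|\Phi|)$$
become natural isomorphisms after localization. Both composites of the induced functors are thus isomorphic to the identity. ◊

## BIBLIOGRAPHICAL REFERENCES

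**[BBK] N. A. Baas, M. Bökstedt, T. A. Kro:** *Two-categorical bundles and their classifying spaces,* arXiv:math/0612549.

**[BF] A. K. Bousfield, E. M. Friedlander:** *Homotopy theory of Γ-spaces, spectra, and bisimplicial sets,* Lecture Notes in Math. 658, Springer, 1978, 80–130.

**[BP] D. Blanc, S. Paoli:** *Segal-type algebraic models of n-types,* arXiv:1204.5101.

**[GJ] P. G. Goerss, J. F. Jardine:** *Simplicial homotopy theory,* Progress in Math. 174, Birkhäuser, 1999.

**[Ho] M. Hovey:** *Model categories,* Math. Surveys and Monographs 63, AMS, 1999.

**[JT] A. Joyal, M. Tierney:** *Quasi-categories vs Segal spaces,* Contemp. Math. 431 (2007); arXiv:math/0607820.

**[Lu] J. Lurie:** *Higher topos theory,* Annals of Math. Studies 170, Princeton, 2009.

**[MO] L. Moser, V. Ozornova, S. Paoli, M. Sarazola, P. Verdugo:** *Stable homotopy hypothesis in the Tamsamani model,* arXiv:2001.05577.

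**[Pa] S. Paoli:** *Semistrict Tamsamani n-groupoids and connected n-types,* arXiv:math/0701655.

**[Se] G. Segal:** *Categories and cohomology theories,* Topology 13 (1974), 293–312.

**[T1] Z. Tamsamani:** *Sur des notions de n-catégorie et n-groupoïde non strictes via des ensembles multi-simpliciaux,* arXiv:alg-geom/9512006; K-Theory 16 (1999), 51–99.

**[T2] Z. Tamsamani:** *Équivalence de la théorie homotopique des n-groupoïdes et celle des espaces topologiques n-tronqués,* arXiv:alg-geom/9607010.
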